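\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Visibility Representations of Complete Graphs by Translates and Homothets of a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study 3D visibility representations in which vertices are copies of a convex $k$-gon lying in horizontal planes and edges are vertical lines of sight. For translates of the regular $k$-gon, the largest representable complete graph was known to have between $k+1$ and $O(k^4)$ vertices. For homothets of an arbitrary convex $k$-gon, Fulek and Radoi\v{c}i\'c proved an upper bound of $2^{O(k^2)}$ and conjectured a polynomial one. We settle both problems up to constant factors by showing that: $(i)$ For every convex $k$-gon, the largest complete graph representable by its translates has $\Theta(k)$ vertices; $(ii)$ A complete graph representable by homothets of a convex $k$-gon has $O(k^3)$ vertices; $(iii)$ For every $k$, some convex $k$-gon attains $\lfloor k/5\rfloor^3$ vertices with its homothets.
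\end{abstract}

\section{Introduction}

In a \emph{$z$-parallel visibility representation}, the vertices of a graph are flat objects placed in distinct horizontal planes, and each edge is a vertical segment that joins two objects and avoids all the others. A basic question about this model is how large a complete graph can be drawn with objects of a given shape.

With axis-aligned rectangles, $K_{22}$ can be represented~\cite{bose} and $K_{51}$ cannot~\cite{stola08}. Fekete et al.~\cite{fekete} showed that translates of a square represent $K_n$ exactly when $n\leq 7$, whereas translates of a disc represent every complete graph. Babilon et al.~\cite{babilon} studied the shapes in between. They proved that, for translates of the regular $k$-gon, the largest $n$ lies between $\lfloor (k+1)/2\rfloor+2$ and $2^{2^k}$. \v{S}tola~\cite{stola03} improved these bounds to $k+1$ and $2^{O(k)}$. The best upper bound is $O(k^4)$, due to \v{S}tola~\cite{stola09} and to Fulek and Radoi\v{c}i\'c~\cite{fulek}. The latter authors also considered \emph{homothets}, i.e., scaled and translated copies, of an arbitrary convex $k$-gon. They obtained the bound $2^{2\binom{k}{2}+2}$ and conjectured that a polynomial bound holds. As far as we know, no superlinear lower bound has been given.

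A related argument appears in a different model. Arleo et al.~\cite{arleo} proved that $K_{19}$ is the largest complete graph representable by boxes standing on a common plane, with horizontal visibilities. They stab all boxes by two lines and extract a subsequence with unimaximal heights along a line. In this subsequence no two boxes can see each other above a third one, so a lower-dimensional problem remains. Their constructions use \emph{staircases} of boxes to realize complete bipartite graphs. We also look for staircases, among polygons with a common point, taking as the height of a polygon its extent along a ray from that point. An Erd\H{o}s--Szekeres argument as in~\cite{arleo} would retain only about $\sqrt n$ polygons, which is too few for tight bounds. We show that a constant fraction of the polygons form a staircase. We obtain the following results.

\begin{itemize}
\item If $K_n$ is represented by translates of a convex $k$-gon, regular or not, then $n=O(k)$ (Section~\ref{se:translates}).
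\item If $K_n$ is represented by homothets of a convex $k$-gon, then $n=O(k^3)$ (Section~\ref{se:homothets}). This proves the conjecture of Fulek and Radoi\v{c}i\'c.
\item The first bound is tight for every convex $k$-gon, and the second one is tight for some convex $k$-gon. Moreover, the homothets of every convex $k$-gon represent a complete graph with $\lfloor k/3\rfloor^2$ vertices (Section~\ref{se:lower}).
\end{itemize}

\noindent All hidden constants are absolute. They are large, and we do not optimize them.

\section{Preliminaries}\label{se:preliminaries}

Let $P$ be a closed convex $k$-gon. A \emph{homothet} of $P$ is a set $sP+c$ with $s>0$. We project a representation to the $xy$-plane and list its polygons $C_1,\dots,C_n$ from bottom to top. The sequence is a \emph{visibility clique}~\cite{fulek}, or simply a \emph{clique}, if for all $i<j$ some point of $C_i\cap C_j$ lies in no $C_l$ with $i<l<j$. Subsequences and reversals of cliques are cliques. We often identify $C_i$ with its index $i$.

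For the upper bounds we assume \emph{general position}: no two members have sides on a common line, and no vertex of a member lies on the boundary of another. To achieve this, enlarge all members about their centroids by a common factor close to $1$, and then translate them slightly. As is well known, the boundaries of two homothets in general position are disjoint or cross in exactly two points. The next lemma is a standard piercing argument.

\begin{lemma}\label{le:point}
Up to an affine map, every clique of $n$ homothets has a subclique of at least $n/256$ members that all contain the disc of radius $1/2$ centered at the origin. If the members are translates, this subclique also lies in the concentric disc of radius $3$.
\end{lemma}
\begin{proof}
By John's theorem~\cite{john} we may assume that a smallest member $C^*$ satisfies $\Delta\subseteq C^*\subseteq 2\Delta$, where $\Delta$ is the unit disc. Every member $C$ meets $C^*$. Shrinking $C$ towards a common point gives a translate $C^*+c\subseteq C$ that meets $C^*$. Hence $|c|\leq 4$ and $\Delta+c\subseteq C$. Cut $[-4,4]^2$ into $256$ squares of side $1/2$, keep the members whose points $c$ lie in the most popular square, and move the origin to its center. For translates, note that $C=C^*+c$.\qed
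\end{proof}

For such a subclique, the \emph{height} $f_i(\theta)$ is the distance from the origin to the boundary of $C_i$ in direction $\theta$. For $i\neq j$, the set of directions with $f_i>f_j$ is an open arc, possibly empty or the whole circle. For all $i<j$ there is a \emph{witness} $\theta_{ij}$, i.e., a direction such that
\[
f_l(\theta_{ij})<\min\{f_i(\theta_{ij}),f_j(\theta_{ij})\}\qquad\text{for all } i<l<j .
\]

Let $\nu_t$ ($t\in\mathbb Z$) be the outer unit normals of $P$ in counterclockwise order, repeated periodically. Let $\varphi_t$ be their angles, chosen increasing with $\varphi_{t+k}=\varphi_t+2\pi$. For $\theta\in[0,2\pi]$, let $\sigma_i(\theta)$ be the index $t$ such that $|\varphi_t-\theta|<\pi/2$ and the ray in direction $\theta$ leaves $C_i$ through the side with normal $\nu_t$ (at a vertex, take the larger index). Each $\sigma_i$ is nondecreasing, and all these functions take their values in one set of
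\[ m=2k \]
consecutive integers. Along a side with index $t$, the derivative of $\log f_i$ is $\tan(\theta-\varphi_t)$. Thus, if $f_i$ overtakes $f_j$ at $\theta$, then $\sigma_i(\theta)<\sigma_j(\theta)$.

\section{Staircases in Visibility Cliques}\label{se:staircases}

A set of members is a \emph{staircase at $\theta$} if their heights at $\theta$ are strictly monotone in the stacking order. We first find an increasing staircase of linear size, which allows us to cut the circle of directions. We then give a tool to bound the subsets that form a decreasing staircase at some other direction.

\begin{lemma}\label{le:staircase}
Let $C_1,\dots,C_n$ be a clique of homothets with the origin in their interiors. Then $\Omega(n)$ members form a staircase at some direction.
\end{lemma}
\begin{proof}
Assume $n\geq 8$, and let $N$ be the largest multiple of $3$ with $2N+2\leq n$. Consider the matrix of witnesses $\theta_{ij}$ with rows $2\leq i\leq N+1$ and columns $N+2\leq j\leq 2N+1$. Being a witness is an open condition, so we may take the entries distinct. Partition the circle into nine arcs with $N^2/9$ entries each.

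If the entries of an arc occupy $r$ rows and $c$ columns, then $rc\geq N^2/9$, and so $r+c\geq 2N/3$. Let $h$ be the number of rows and columns that have entries in at least three arcs. Summing over the arcs gives $9h+2(2N-h)\geq 6N$, that is, $h\geq 2N/7$. At least $N/7$ of these are columns, or at least $N/7$ are rows. We treat columns. Rows are symmetric, with $C_1$ in the role of $C_n$.

For each such column $j$, let $\Gamma$ be the arc containing $\theta_{jn}$, and choose two other arcs $\Gamma',\Gamma''$ containing entries of the column. There is a set $S$ of at least $N/(7\cdot 9\cdot 28)$ columns with the same $\Gamma$ and the same $\{\Gamma',\Gamma''\}$. Let $\theta^*$ be the endpoint of $\Gamma'$ that faces $\Gamma''$ in the complement of $\Gamma$. Take $l<j$ in $S$. The arc on which $f_j>f_l$ contains all entries of column $j$, so it meets $\Gamma'$ and $\Gamma''$. It misses $\theta_{ln}\in\Gamma$. Hence it contains $\theta^*$, and $S$ is a staircase at $\theta^*$.\qed
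\end{proof}

Apply Lemmas~\ref{le:point} and~\ref{le:staircase}. After a rotation and possibly a reversal, the staircase is increasing at direction $0$. Delete its last member and renumber the others as $1,\dots,n$. We call the result a \emph{normalized} clique. It suffices to prove the upper bounds for normalized cliques, and we fix one until the end of Section~\ref{se:homothets}.

Directions are now points of $[0,2\pi]$. For $i<j$, let
\[
W_{ij}=\{\theta: f_i(\theta)>f_j(\theta)\}=(\alpha_{ij},\beta_{ij}),
\qquad I_i=\bigcap_{j>i}W_{ij},
\]
with $I_n=(0,2\pi)$. We call the open interval $I_i$ the \emph{bar} of $i$. For $i<n$ it contains the witness of $i$ and the deleted member, so all these intervals are nonempty. Outside $[\alpha_{ij},\beta_{ij}]$ we have $f_i<f_j$. We will repeatedly use that
\begin{align}
&\theta_{ij}\in W_{il}\quad\text{and}\quad \theta_{ij}\notin[\alpha_{lj},\beta_{lj}] &&(i<l<j),\label{eq:witness}\\
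&\sigma_i(\alpha_{ij})<\sigma_j(\alpha_{ij})\quad\text{and}\quad\sigma_j(\beta_{ij})<\sigma_i(\beta_{ij}) &&(i<j).\label{eq:sides}
\end{align}
The reflection $\theta\mapsto 2\pi-\theta$ exchanges the roles of $\alpha$ and $\beta$. We refer to it as \emph{mirror symmetry}.

\begin{lemma}\label{le:chain}
An increasing sequence of members has at most $m$ terms if $\alpha_{il}<\alpha_{lj}$ for every three consecutive terms $i,l,j$. The same holds if $\beta_{lj}<\beta_{il}$ for every three consecutive terms.
\end{lemma}
\begin{proof}
In the first case, \eqref{eq:sides} gives $\sigma_i(\alpha_{il})<\sigma_l(\alpha_{il})\leq\sigma_l(\alpha_{lj})<\sigma_j(\alpha_{lj})$. So a sequence with $r$ terms yields $r$ distinct side indices. The second case is the mirror image.\qed
\end{proof}

A set $S$ of members is \emph{stabbed} by $p$ if $p\in W_{ij}$ for all $i<j$ in $S$, i.e., if $S$ is a decreasing staircase at $p$. A pair $i<j$ of $S$ receives the color \emph{left} if there is a $\theta<p$ at which both $f_i$ and $f_j$ exceed every $f_l$ with $l\in S$ and $i<l<j$. The color \emph{right} is defined likewise with $\theta>p$. By~\eqref{eq:witness} every pair has a color, and it may have both. For $i<l<j$ in $S$,
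\begin{equation}\label{eq:color}
(i,j)\text{ left}\ \Rightarrow\ \alpha_{il}<\alpha_{lj},\qquad
(i,j)\text{ right}\ \Rightarrow\ \beta_{lj}<\beta_{il}.
\end{equation}
Each color has the property known as the order claim in terrain visibility~\cite{benmoshe}.

\begin{lemma}\label{le:order}
Let $w<x<j<y$ belong to a stabbed set $S$. If $(w,j)$ and $(x,y)$ share a color, then $(w,y)$ has this color.
\end{lemma}
\begin{proof}
By mirror symmetry, let the color be left. Let $\theta_1$ and $\theta_2$ be the directions that certify it for $(w,j)$ and $(x,y)$. Then $\theta_1<\alpha_{xj}<\theta_2<p$. Let $l$ range over the members of $S$ with $w<l<y$, and put $f=\max_l f_l$. On $[\theta_1,\theta_2]$ we have $f_w>f_l$ if $l<j$, and $f_y>f_l$ if $l>x$. So the open sets $\{f_w>f\}$ and $\{f_y>f\}$ cover this interval.

The second set contains $\theta_1$, where $f_y>f_j\geq f_l$ for $l\leq j$. The first set contains $\theta_2$, where $f_w>f_x\geq f_l$ for $l\geq x$. By connectedness, the two sets have a common point in $[\theta_1,\theta_2]$.\qed
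\end{proof}

\begin{lemma}\label{le:labels}
Let $S$ be a stabbed set and let $Z\subseteq S$. Suppose that every pair $w<x$ of $S$ with $[w,x]\cap Z=\emptyset$ has one of $D$ labels. Suppose also that labeled pairs $(w,x)$ and $(v,y)$ with $w<x<v<y$ have different labels whenever
\begin{equation}\label{eq:progress}
\alpha_{wx}<\alpha_{xv}<\alpha_{vy}\qquad\text{or}\qquad\beta_{vy}<\beta_{xv}<\beta_{wx}.
\end{equation}
Then $|S|=O(D+|Z|+1)$.
\end{lemma}
\begin{proof}
Let $R$ be the Ramsey number $R(12,12)$. Cut $S$ into \emph{blocks} of $R$ consecutive members, and discard the remainder and the blocks that meet $Z$. There remain $N\geq |S|/R-1-|Z|$ blocks. In each of them choose $i_1<\dots<i_{12}$ such that all their pairs share a color. The five pairs $(i_2,i_3),(i_4,i_5),\dots,(i_{10},i_{11})$ are the \emph{couples} of the block. A member $z\in S\setminus[w,x]$ \emph{splits} the couple $(w,x)$ if the pairs $\{z,w\}$ and $\{z,x\}$ share no color. We find a small set $Y$ that splits many couples, and then bound the number of couples it can split.

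\smallskip\noindent\emph{Step 1: choice of $Y$.}
Let $(w_1,x_1),\dots,(w_c,x_c)$ be the couples with a given label, in increasing order, and let $s<t$. By~\eqref{eq:color} and the hypothesis, $(w_s,w_t)$ and $(x_s,x_t)$ share no color. So one of them is only left and the other only right. Hence, if $(w_s,x_t)$ or $(x_s,w_t)$ has just one color, then a member of one of the two couples splits the other couple.

Call $(s,t)$ exceptional if $(w_s,x_t)$ and $(x_s,w_t)$ both have two colors. For each $t$ there is at most one such $s$. Indeed, if $s<s'<t$ were two of them, Lemma~\ref{le:order} applied to $(x_s,w_t)$ and $(w_{s'},x_t)$ would give two colors to $(x_s,x_t)$. So at least $\binom c2-(c-1)\geq c(c-3)/2$ pairs $(s,t)$ are not exceptional. It follows that the two members of some couple together split at least $(c-3)/2$ couples with this label. Put these two members into $Y$, and do so for every label that occurs. Then $|Y|\leq 2D$, and members of $Y$ split at least $(5N-3D)/2$ couples.

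\smallskip\noindent\emph{Step 2: counting split couples.}
At most $5D$ couples lie in blocks that meet $Y$. Consider any other couple that is split by a later member of $Y$, and let $y$ be the first such member. There are two cases.

In the first case, $y$ is the first member of $Y$ after the block. Say that the color of the block is left. If $t\leq 10$ and $(i_{t+1},y)$ is left, then so is $(i_t,y)$, by Lemma~\ref{le:order} applied to $(i_t,i_{t+2})$ and $(i_{t+1},y)$. So the indices $t\leq 11$ for which $(i_t,y)$ is left form an initial segment, and for the others $(i_t,y)$ is right. Thus this case covers at most one couple per block.

In the second case, the predecessor $y^-$ of $y$ in $Y$ also comes after the block. We claim that this case covers at most two couples for each $y$. Otherwise there are two of them, $(w,x)$ and $(w',x')$ with $x<w'$, such that $(w,y)$ and $(w',y)$ have the same unique color, say left. Then $(x,y)$ is only right, so $(w,y^-)$ is not right by Lemma~\ref{le:order}. Since $y^-$ does not split $(w,x)$, the pair $(x,y^-)$ is left. Lemma~\ref{le:order} applied to $(x,y^-)$ and $(w',y)$ now shows that $(x,y)$ is left, a contradiction.

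The two cases cover at most $N+4D$ couples. Lemma~\ref{le:order} is symmetric under reversing the order, so the same bound holds for couples split by earlier members of $Y$. Hence $(5N-3D)/2\leq 5D+2(N+4D)$, which gives $N\leq 29D$.\qed
\end{proof}

\section{Visibility Cliques of Translates}\label{se:translates}

For translates, we show that a single direction stabs a constant fraction of the clique, and that $O(k)$ labels suffice in Lemma~\ref{le:labels}.

\begin{lemma}\label{le:stab}
A normalized clique of $n$ translates has a stabbed subset of size $\Omega(n)$.
\end{lemma}
\begin{proof}
We first show that every $W_{ij}$ has length at least $1/3$. Write $C_i=C_j+d$, and let $e$ be a unit vector that makes an angle less than $1/6$ with $d$. Let $X$ be the boundary point of $C_i$ in direction $e$, and let $\nu$ be the outer unit normal of a side containing $X$. By Lemma~\ref{le:point}, $\nu\cdot X\geq 1/2$ and $|X|\leq 3$. So $\nu\cdot e\geq 1/6$, and therefore $\nu\cdot d>0$. This implies $X\notin C_j$, i.e., the direction of $e$ is in $W_{ij}$.

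Choose points $\mu_i\in I_i$. At least $n/20$ of them lie in an interval $[e_1,e_2]$ of length $\pi/10<1/3$. Let $F$ be the first half and $G$ the second half of the corresponding members, and let $\mu$ be a median of the points $\mu_l$ with $l\in G$. For $i\in F$, let $J_i$ be the intersection of the intervals $W_{il}$ with $l\in F$ and $l>i$. Note that $\mu_i\in J_i$.

If every $J_i$ contains one of $e_1,\mu,e_2$, then one of these points stabs a third of $F$. Otherwise, up to mirror symmetry, $J_i\subseteq(e_1,\mu)$ for some $i$. Take $l<j$ in $G$ with $\mu_l\geq\mu$. By~\eqref{eq:witness} we have $\theta_{ij}\in J_i$ and $e_1<\theta_{ij}<\alpha_{lj}<\mu_l\leq e_2$. Since $W_{lj}$ is longer than $[e_1,e_2]$, it contains $e_2$. So $e_2$ stabs half of $G$.\qed
\end{proof}

\begin{theorem}\label{th:translates}
Every visibility clique of translates of a convex $k$-gon has $O(k)$ members.
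\end{theorem}
\begin{proof}
It suffices to bound the stabbed set $S$ of Lemma~\ref{le:stab}. For $i<j$ in $S$, write $C_j=C_i+d$. At a crossing of the two boundaries, the normal $\nu$ of the side of $C_i$ satisfies $\nu\cdot d>0$, and that of the side of $C_j$ satisfies $\nu\cdot d<0$. By general position no $\nu_t\cdot d$ vanishes. So, by~\eqref{eq:sides}, there are indices $A=A_{ij}$ and $B=B_{ij}$ with
\begin{align*}
\sigma_i(\alpha_{ij})\leq A&<\sigma_j(\alpha_{ij}), & \nu_A\cdot d&>0>\nu_{A+1}\cdot d,\\
\sigma_j(\beta_{ij})\leq B&<\sigma_i(\beta_{ij}), & \nu_B\cdot d&<0<\nu_{B+1}\cdot d.
\end{align*}
We label the pair by $(A,B)$. The lines through the origin parallel to the sides of $P$ form at most $2k$ sectors, and the sector containing $d$ determines $A$ and $B$ modulo $k$. Hence there are at most $8k$ labels. If $\alpha_{wx}<\alpha_{xv}<\alpha_{vy}$, then
\[
A_{wx}<\sigma_x(\alpha_{wx})\leq\sigma_x(\alpha_{xv})<\sigma_v(\alpha_{xv})\leq\sigma_v(\alpha_{vy})\leq A_{vy}.
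\]
In the same way, the second alternative in~\eqref{eq:progress} gives $B_{vy}<B_{wx}$. Lemma~\ref{le:labels} with $Z=\emptyset$ yields $|S|=O(k)$.\qed
\end{proof}

\section{Visibility Cliques of Homothets}\label{se:homothets}

For homothets we partition the clique into $m^2$ stabbed classes and use $m^2$ labels. This alone would give the bound $O(k^4)$. To save a factor of $k$, we label only certain good pairs, and we prove that each label then occurs in at most $3m$ classes.

\begin{lemma}\label{le:bars}
$(a)$ Let $i<l<j$. If a point $q\in I_l$ lies in the closed interval between $\theta_{ij}$ and a point of $I_i$, then $q\in I_i$.
$(b)$ An increasing sequence of members has at most $m$ terms if the right endpoints of their bars strictly increase, or if the left endpoints strictly decrease.
\end{lemma}
\begin{proof}
$(a)$ For $i<h\leq l$, the interval $W_{ih}$ contains $\theta_{ij}$ and $I_i$, so it contains $q$. For $h>l$ we have $f_i(q)>f_l(q)>f_h(q)$.

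$(b)$ By mirror symmetry, consider right endpoints. Let $i,l,j$ be consecutive terms, and choose $q\in I_l$ to the right of $I_i$. Part $(a)$ gives $\theta_{ij}<q$. Since $q\in W_{lj}$, \eqref{eq:witness} gives $\alpha_{il}<\theta_{ij}<\alpha_{lj}$. So Lemma~\ref{le:chain} applies.\qed
\end{proof}

A set $S$ \emph{precedes} a set $S'$ if $\max S<\min S'$. The next proof uses the thresholds of patience sorting, familiar from Hammersley's proof of the Erd\H{o}s--Szekeres theorem~\cite{hammersley}.

\begin{lemma}\label{le:grid}
The members can be partitioned into classes $S_{ab}$ $(1\leq a,b\leq m)$, some possibly empty, so that the nonempty classes have points $p_{ab}$ with the following properties.
\begin{itemize}
\item[$(i)$] $p_{ab}\in I_i$ for every $i\in S_{ab}$.
\item[$(ii)$] If $a<a'$, then $S_{ab}$ precedes $S_{a'b}$ and $p_{ab}\leq p_{a'b}$.
\item[$(iii)$] If $b<b'$, then $S_{ab}$ precedes $S_{ab'}$ and $p_{ab}\geq p_{ab'}$.
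\end{itemize}
\end{lemma}
\begin{proof}
Move the endpoints of all bars inward by the same small amount to obtain closed intervals $[\lambda_i,\rho_i]\subset I_i$. Let $U_a(i)$ be the minimum of $\rho_{i_a}$ over all sequences $i_1<\dots<i_a\leq i$ along which $\rho$ strictly increases, or $+\infty$ if there is none. Let $V_b(i)$ be the maximum of $\lambda_{i_b}$ over all sequences $i_1<\dots<i_b\leq i$ along which $\lambda$ strictly decreases, or $-\infty$ if there is none. Then $U_a(i)$ is nonincreasing in $i$ and nondecreasing in $a$, while $V_b(i)$ is nondecreasing in $i$ and nonincreasing in $b$. Define
\[ p_{ab}=\max_j\,\min\{U_a(j),V_b(j)\}. \]
This is nondecreasing in $a$ and nonincreasing in $b$.

Fix $i$, and let $a_0$ and $b_0$ be the maximum lengths of sequences of the two kinds that end at $i$. By Lemma~\ref{le:bars}$(b)$, $a_0,b_0\leq m$. By maximality, $U_{a_0}(i)=\rho_i$ and $V_{b_0}(i)=\lambda_i$. Among the pairs $(a,b)$ with $a\leq a_0$, $b\leq b_0$ and $V_b(i)\leq U_a(i)$, choose one that minimizes $a+b$, and put $i$ into $S_{ab}$. Then
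\[ \lambda_i\leq V_b(i)\leq p_{ab}\leq U_a(i)\leq\rho_i . \]
The third inequality holds because $V_b(j)\leq U_a(i)$ for $j\leq i$, and $U_a(j)\leq U_a(i)$ for $j\geq i$. This proves $(i)$.

If $i\in S_{ab}$ and $i'<i$, then $V_b(i')\leq V_b(i)\leq U_a(i)\leq U_a(i')$. By minimality, $i'$ is in no $S_{a'b}$ with $a'>a$ and in no $S_{ab'}$ with $b'>b$. This proves $(ii)$ and~$(iii)$.\qed
\end{proof}

We ignore empty classes. Every class is stabbed by its point. Two classes are \emph{aligned} if they have the same first index or the same second index. A pair $w<x$ in a class $S$ is \emph{good} if it satisfies two conditions:
\begin{description}
\item[(G1)] There are $j,j'\in S$, both after $x$, with $\alpha_{wx}<\alpha_{xj}$ and $\beta_{xj'}<\beta_{wx}$.
\item[(G2)] If $I_w$ contains the point $q$ of a class aligned with $S$, then $q\in I_l$ for some $l\in S$ after $x$.
\end{description}
The \emph{type} of a pair $w<x$ is $(\sigma_x(\alpha_{wx}),\sigma_x(\beta_{wx}))$. There are at most $m^2$ types. By~\eqref{eq:sides} and the monotonicity of $\sigma_x$ and $\sigma_y$, pairs $(w,x)$ and $(v,y)$ with $x<y$ have different types whenever
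\begin{equation}\label{eq:type}
\alpha_{wx}\leq\alpha_{xy}\leq\alpha_{vy}\qquad\text{or}\qquad\beta_{vy}\leq\beta_{xy}\leq\beta_{wx}.
\end{equation}

\begin{lemma}\label{le:class}
If the good pairs of a class $S$ have $D_S$ distinct types, then $|S|=O(D_S+m)$.
\end{lemma}
\begin{proof}
Let $p$ be the point of $S$. We construct a set $Z\subseteq S$ of at most $4m$ members that meets $[w,x]$ for every pair $(w,x)$ of $S$ that is not good.

For the point $q$ of each class aligned with $S$, put into $Z$ the last member of $S$ whose bar contains $q$, if there is one. These at most $2m$ members take care of (G2).

Next consider the pairs $(w,x)$ for which the member $j$ in (G1) does not exist. For every $j\in S$ after $x$ we then have $\theta_{wj}>\alpha_{wx}\geq\alpha_{xj}$, and so $\theta_{wj}>\beta_{xj}>p$ by~\eqref{eq:witness}. Take a family of such pairs with disjoint intervals $[w,x]$, and let $w<w'<w''$ be the first members of three consecutive pairs. Then $\theta_{ww''}>p$, so~\eqref{eq:witness} gives $\beta_{w'w''}<\theta_{ww''}<\beta_{ww'}$. By Lemma~\ref{le:chain}, the family has at most $m$ pairs. Hence the greedy choice of right endpoints gives at most $m$ members of $S$ that meet the intervals of all such pairs. We add them to $Z$. By mirror symmetry, $m$ further members take care of $j'$.

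Label each pair with $[w,x]\cap Z=\emptyset$ by its type. Suppose that $w<x<v<y$ are in $S$ and $\alpha_{wx}<\alpha_{xv}<\alpha_{vy}$. Then $f_x=f_v<f_y$ at $\alpha_{xv}$. Since $\alpha_{vy}<p$, we also have $f_x>f_v=f_y$ at $\alpha_{vy}$. So $\alpha_{xv}<\alpha_{xy}<\alpha_{vy}$. Together with the mirror image, this shows that \eqref{eq:progress} implies~\eqref{eq:type}, and Lemma~\ref{le:labels} applies.\qed
\end{proof}

\begin{lemma}\label{le:two}
Let $(w,x)$ be a good pair in a class $S$ with point $p$. Let $(v,y)$ be a pair of the same type in a class $S'$ with point $q$, and suppose that $\max S<v$. Then one of the following holds.
\begin{itemize}
\item[$(a)$] $p<q$, $\alpha_{xy}<\alpha_{wx}$ and $\beta_{xy}<\beta_{wx}$. If $S$ and $S'$ are aligned, then also $\beta_{xy}<\alpha_{vy}$.
\item[$(b)$] $p>q$, $\alpha_{xy}>\alpha_{wx}$ and $\beta_{xy}>\beta_{wx}$. If $S$ and $S'$ are aligned, then also $\alpha_{xy}>\beta_{vy}$.
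\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta=\theta_{xy}$. By~\eqref{eq:witness}, $\theta<\alpha_{vy}$ or $\theta>\beta_{vy}$. We assume the former and prove $(a)$. The latter gives $(b)$ by mirror symmetry.

We first claim that $\alpha_{xy}<\alpha_{vy}$. This is clear if $p\leq\alpha_{vy}$, since $p\in W_{xy}$. Otherwise $\alpha_{vy}$ lies between $\theta$ and $p$, which are both in $W_{xv}$. Then $f_x>f_v=f_y$ at $\alpha_{vy}$, and the claim follows.

The two types are equal, so~\eqref{eq:type} fails and $\alpha_{xy}<\alpha_{wx}$. Applying~\eqref{eq:witness} to $w<x<y$, we obtain
\begin{equation}\label{eq:beyond}
\beta_{xy}<\theta_{wy}<\beta_{wx}.
\end{equation}
Let $j$ be as in (G1). Since $\alpha_{xy}<\alpha_{wx}<\alpha_{xj}<p$, we have $f_y<f_x<f_j$ at $\alpha_{wx}$. So $W_{jy}$ contains $\alpha_{wx}$, and it also contains $p$. By~\eqref{eq:witness}, $\theta>\alpha_{xj}>\alpha_{wx}$ and $\theta\notin W_{jy}$. Therefore $p<\theta<\alpha_{vy}<q$.

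Finally, let $S$ and $S'$ be aligned. If $q\in I_w$, then (G2) gives a member $l$ with $x<l<y$ and $p,q\in I_l\subseteq W_{ly}$. This implies $\theta\in W_{ly}$, contradicting~\eqref{eq:witness}. So $q\notin I_w$. Since $p\in I_w$ and $q\in I_v$, Lemma~\ref{le:bars}$(a)$ applied to $w<v<y$ gives $\theta_{wy}<q$. By~\eqref{eq:witness} we get $\theta_{wy}<\alpha_{vy}$, and~\eqref{eq:beyond} yields $\beta_{xy}<\alpha_{vy}$.\qed
\end{proof}

\begin{lemma}\label{le:count}
For every type, at most $3m$ classes contain a good pair of this type.
\end{lemma}
\begin{proof}
Choose one good pair of the given type in each such class. Let $(u,z)$ be the chosen pair with the largest first member, and let $p^*$ be the point of its class. Each of the classes under consideration has a member that is at most $u$. Among those that also have a member at least $u$, none precedes another. By Lemma~\ref{le:grid} they have distinct second indices, so there are at most $m$ of them.

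Lemma~\ref{le:two} applies to $(u,z)$ and the chosen pair of any remaining class. In particular, the point of such a class differs from $p^*$. Suppose that two remaining classes with points greater than $p^*$ have the same second index. Let $(w,x)$ be the chosen pair of the earlier class and $(v,y)$ that of the later one. By Lemma~\ref{le:grid}$(ii)$, their points $p$ and $q$ satisfy $p^*<p\leq q$. So case $(a)$ of Lemma~\ref{le:two} holds for $(w,x)$ and $(v,y)$, and case $(b)$ holds for each of these pairs and $(u,z)$. It follows that
\[
p<\beta_{xy}<\beta_{wx}<\beta_{xz}\qquad\text{and}\qquad\beta_{xy}<\alpha_{vy}<\alpha_{yz}.
\]
Since $p\in W_{xz}$, the first chain gives $f_x>f_z$ at $\beta_{xy}$. The second gives $f_z>f_y$ at $\beta_{xy}$. This is impossible, because $f_x=f_y$ there.

So at most $m$ remaining classes have a point greater than $p^*$. By mirror symmetry and Lemma~\ref{le:grid}$(iii)$, at most $m$ have a point smaller than $p^*$.\qed
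\end{proof}

\begin{theorem}\label{th:homothets}
Every visibility clique of homothets of a convex $k$-gon has $O(k^3)$ members.
\end{theorem}
\begin{proof}
We may assume that the clique is normalized. By Lemma~\ref{le:count}, $\sum_S D_S\leq 3m^3$. Summing the bound of Lemma~\ref{le:class} over the at most $m^2$ classes gives $n=O(m^3)$.\qed
\end{proof}

\section{Large Visibility Cliques}\label{se:lower}

We now show that both bounds are tight. The constructions replace a polygon by many nearly equal copies. Where two polygons used to cross, one group of copies forms a decreasing staircase and the other an increasing one, so all pairs between the groups are visible. This plays the role of the staircase for complete bipartite graphs in~\cite{arleo}.

A clique is \emph{anchored} if for all $i<j$ we have chosen a point, called an \emph{anchor}, that lies in no $C_l$ with $i<l<j$ and in the relative interiors of two nonparallel sides, one of $C_i$ and one of $C_j$. We call these sides a \emph{front side} of $C_i$ and a \emph{back side} of $C_j$. The visibilities of an anchored clique can be realized by cylinders of positive radius.

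We identify the sides and vertices of a member with those of $P$. For distinct vertices $u$ and $v$, let $J(u,v)$ be the set of sides on the clockwise path from $u$ to $v$. A member is \emph{free at $(u,v)$} if $J(u,v)$ contains all its front sides and none of its back sides.

\begin{lemma}\label{le:double}
Let $C$ be a member of an anchored clique that is free at $(u,v)$, and let $z\in\{u,v\}$. Let $s\notin J(u,v)$ and $s'\in J(u,v)$ be the two sides at $z$. Then a homothet $C'$ can be inserted directly after $C$ so that the result is an anchored clique. In it, $C$ gains the front side $s$, while $C'$ has the former front and back sides of $C$ and the back side $s'$. All other members keep their front and back sides.
\end{lemma}
\begin{proof}
Take two nonparallel lines that touch $C$ only at $u$ and only at $v$, respectively, and let $c$ be their common point. The sides whose lines separate $c$ from $C$ are exactly those on one of the two paths between $u$ and $v$, and no side has $c$ on its line. So scaling $C$ about $c$, by a factor slightly above or slightly below $1$, moves the lines of the sides in $J(u,v)$ inward and all the others outward. Let $C'$ be the result, with the factor sufficiently close to $1$.

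All old anchors remain valid. An anchor on a front side of $C$ lies outside $C'$ because this side moved inward. An anchor of a pair with $C$ strictly in between has positive distance from $C$, so it also lies outside $C'$.

For $C'$ and a member $E\neq C$, take the crossing of their boundaries next to the anchor of $C$ and $E$. It avoids the members between $C$ and $E$, since these are closed. If $E$ comes before $C$, it also avoids $C$, because back sides moved outward. Finally, side $s$ of $C$ crosses side $s'$ of $C'$ near $z$, and we take this crossing as the anchor of $C$ and $C'$.\qed
\end{proof}

We call this operation \emph{doubling $C$ at $z$}. If the two touching lines are parallel, the same proof works with a small translation along them in place of the scaling.

\begin{lemma}\label{le:square}
Let $u_1,\dots,u_{2r-1},v_1,\dots,v_r$ be distinct vertices of $P$ in clockwise order. In an anchored clique, a member that is free at every $(u_s,v_t)$ can be replaced by $r^2$ homothets, so that the clique remains anchored and the other members keep their front and back sides.
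\end{lemma}
\begin{proof}
Double the member at $u_2$, using $(u_2,v_1)$. The old copy remains free at every $(u_1,v_t)$, and the new copy is free at every $(u_s,v_t)$ with $s\geq 3$. Continue by doubling the newest copy at $u_4,u_6,\dots,u_{2r-2}$. This gives $r$ copies, of which the $s$-th is free at every $(u_{2s-1},v_t)$.

Now double the $s$-th copy at $v_r$, using $(u_{2s-1},v_r)$. The new copy is free at every $(u_{2s-1},v_t)$ with $t<r$. Continue by doubling the newest copy at $v_{r-1},\dots,v_2$. This turns each of the $r$ copies into $r$ copies.\qed
\end{proof}

\begin{theorem}\label{th:every}
Every convex $k$-gon has a visibility clique of $\lceil k/2\rceil$ translates and a visibility clique of $\lfloor k/3\rfloor^2$ homothets.
\end{theorem}
\begin{proof}
There are $\lceil k/2\rceil$ consecutive sides whose normals span an angle less than $\pi$. Start with a single copy of $P$, and visit the vertices $u$ between these sides in clockwise order. Each time, take two parallel lines touching the last member only at $u$ and only at some vertex $v$, and double the last member at $u$ by a translation. This is allowed: the last member has no front sides, and its back sides are chosen sides before $u$, which are not in $J(u,v)$.

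For homothets, apply Lemma~\ref{le:square} with $r=\lfloor k/3\rfloor$ to a single copy of $P$.\qed
\end{proof}

For regular polygons the first statement is known, with better bounds~\cite{babilon,stola03}. We include it to show that Theorem~\ref{th:translates} is tight for every polygon.

\begin{theorem}\label{th:cubic}
For every $k\geq 5$, some convex $k$-gon has a visibility clique of $\lfloor k/5\rfloor^3$ homothets.
\end{theorem}
\begin{proof}
Let $r=\lfloor k/5\rfloor$ and $M=4r^2$. Let $g$ be the piecewise linear interpolation of $d\mapsto d^2$ at $0,1,M,\dots,M^{2r-1}$, with its last piece extended to infinity. It is convex, it has $2r$ pieces, and $d^2\leq g(d)\leq Md^2$ for $1\leq d\leq M^{2r-1}$. For sufficiently large $L$,
\[ Q=\{(x,y): y\leq 0,\ -L\leq x\leq -g(-y)\} \]
is a convex polygon with a left side, a top side and $2r$ slanted sides. For $1\leq b\leq r$, let $s_b=M^{2(b-r)}$ and $C_b=s_bQ+(0,2b)$.

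For $a<b$, the rightmost point of $C_b$ on the line $y=2a$ is
\[ X_{ab}=(-g_{ab},\,2a),\qquad\text{where } g_{ab}=s_b\,g\bigl(2(b-a)/s_b\bigr). \]
The argument of $g$ lies strictly between two consecutive powers of $M$, so $X_{ab}$ is in the relative interior of a slanted side of $C_b$. As $L$ is large, it is also in the relative interior of the top side of $C_a$. For $a<l<b$ we have
\[ g_{ab}\leq 4M(b-a)^2/s_b<M^2/s_b\leq 1/s_l<g_{al}, \]
and so $X_{ab}\notin C_l$. Thus $C_1,\dots,C_r$ is an anchored clique in which every front side is a top side and every back side is slanted.

By cutting off small corners of $Q$, replace the left endpoint of the top side by $2r-1$ vertices $u_s$ and its right endpoint by $r$ vertices $v_t$. The polygon now has $5r-1$ vertices, and we cut further small corners to reach exactly $k$. If the cuts are small enough, the corresponding homothets still form an anchored clique with the anchors $X_{ab}$. Each of them is free at every $(u_s,v_t)$. Applying Lemma~\ref{le:square} to each of the $r$ members gives $r^3$ homothets.\qed
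\end{proof}

\section{Open Problems}\label{se:open}

We close with three questions.
$(i)$ How large can a clique of homothets of the regular $k$-gon be? Our results place the answer between $\Omega(k^2)$ and $O(k^3)$. The polygon of Theorem~\ref{th:cubic} is far from regular.
$(ii)$ What is the best constant in Theorem~\ref{th:translates}? In particular, is the lower bound $k+1$ for regular polygons optimal up to lower-order terms?
$(iii)$ What are the corresponding bounds for translates and homothets of a convex polytope with $k$ facets in dimension three or more?

\begin{thebibliography}{11}

\bibitem{arleo}
A.~Arleo, C.~Binucci, E.~Di~Giacomo, W.~S. Evans, L.~Grilli, G.~Liotta, H.~Meijer, F.~Montecchiani, S.~Whitesides, and S.~Wismath.
\newblock Visibility representations of boxes in 2.5 dimensions.
\newblock arXiv:1608.08899, 2016.

\bibitem{babilon}
R.~Babilon, H.~Nyklov\'a, O.~Pangr\'ac, and J.~Vondr\'ak.
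\newblock Visibility representations of complete graphs.
\newblock In {\em Graph Drawing 1999}, volume 1731 of {\em LNCS}. Springer, 1999.

\bibitem{benmoshe}
B.~Ben-Moshe, M.~J. Katz, and J.~S.~B. Mitchell.
\newblock A constant-factor approximation algorithm for optimal 1.5D terrain guarding.
\newblock {\em SIAM J. Computing}, 36(6):1631--1647, 2007.

\bibitem{bose}
P.~Bose, H.~Everett, S.~P. Fekete, M.~E. Houle, A.~Lubiw, H.~Meijer, K.~Romanik, G.~Rote, T.~C. Shermer, S.~Whitesides, and C.~Zelle.
\newblock A visibility representation for graphs in three dimensions.
\newblock {\em J. Graph Algorithms and Applications}, 2(3):1--16, 1998.

\bibitem{fekete}
S.~P. Fekete, M.~E. Houle, and S.~Whitesides.
\newblock New results on a visibility representation of graphs in 3D.
\newblock In {\em Graph Drawing 1995}, volume 1027 of {\em LNCS}, pages 234--241. Springer.

\bibitem{fulek}
R.~Fulek and R.~Radoi\v{c}i\'c.
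\newblock Vertical visibility among parallel polygons in three dimensions.
\newblock In {\em Graph Drawing 2015}, volume 9411 of {\em LNCS}, pages 373--379. Springer, 2015.

\bibitem{hammersley}
J.~M. Hammersley.
\newblock A few seedlings of research.
\newblock In {\em Proc. Sixth Berkeley Symp. on Mathematical Statistics and Probability}, volume~1, pages 345--394, 1972.

\bibitem{john}
F.~John.
\newblock Extremum problems with inequalities as subsidiary conditions.
\newblock In {\em Studies and Essays Presented to R.~Courant}, pages 187--204. Interscience, 1948.

\bibitem{stola03}
J.~\v{S}tola.
\newblock 3D visibility representations of complete graphs.
\newblock In {\em Graph Drawing 2003}, volume 2912 of {\em LNCS}. Springer, 2004.

\bibitem{stola08}
J.~\v{S}tola.
\newblock Unimaximal sequences of pairs in rectangle visibility drawing.
\newblock In {\em Graph Drawing 2008}, volume 5417 of {\em LNCS}, pages 61--66. Springer, 2009.

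\bibitem{stola09}
J.~\v{S}tola.
\newblock 3D visibility representations by regular polygons.
\newblock In {\em Graph Drawing 2009}, volume 5849 of {\em LNCS}. Springer, 2010.

\end{thebibliography}
\end{document}
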